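\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbd}{\mathbb{D}}
\newcommand{\bbp}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The hole probability, one coefficient at a time]
{The Hole Probability for Gaussian Entire Functions,
One Coefficient at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P_H(r)$ be the probability that the Gaussian entire function
\[
f(z)=\sum_{n=0}^{\infty}\phi_na_nz^n
\]
does not vanish in $\{|z|<r\}$. We give a short, self-contained proof of
Nishry's theorem that
\[
\log P_H(r)=-S(r)+o(S(r)),\qquad S(r)=2\sum_{n\ge0}\log^+(a_nr^n),
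\]
as $r\to\infty$ outside a deterministic set of finite logarithmic measure.
The proof applies Carath\'eodory's inequality to $\log f$ and then reveals
the coefficients of $f$ in order. It needs no regularity of the sequence
$a_n$, and it bounds the remainder by $O(\sqrt{S(r)}\log^2S(r))$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\phi_0,\phi_1,\ldots$ be independent standard complex Gaussian
variables, and let
\begin{equation}\label{eq:f}
f(z)=\sum_{n=0}^{\infty}\phi_na_nz^n .
\end{equation}
Throughout, the numbers $a_n$ are non-negative and satisfy
\begin{equation}\label{eq:hyp}
a_0>0,\qquad a_n>0\ \text{ for some }n\ge1,\qquad
\lim_{n\to\infty}a_n^{1/n}=0 .
\end{equation}
Thus $f$ is almost surely a non-constant entire function. The problem is
to determine how fast the \emph{hole probability}
\[
P_H(r)=\bbp\bigl(f(z)\ne0\text{ for }|z|<r\bigr)
\]
tends to zero as $r\to\infty$.

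For $a_n=1/\sqrt{n!}$, Sodin and Tsirelson \cite{ST} showed that
$-\log P_H(r)$ has order $r^4$, and Nishry \cite{Ni1} found its
asymptotics. Nishry then treated all log-concave coefficients in
\cite{Ni2}, and removed the log-concavity assumption in \cite{Ni3}. In
these three papers of Nishry the difficult half is the upper estimate for
$P_H(r)$. It is obtained by replacing the mean of $\log|f|$ over a circle
with an average over finitely many points, bounding the covariance
determinant of the values of $f$ at those points, and estimating a volume
in high dimension. The first of these steps takes Poisson kernel
estimates, and \cite{Ni2} relies on Wiman--Valiron theory as well. The
proof given here uses none of these tools.

Write
\[
p_H(r)=-\log P_H(r),\qquad
S(r)=2\sum_{n\ge0}\log^+(a_nr^n),
\]
where $\log^+x=\log\max(1,x)$. The logarithmic measure of a set
$E\subset[1,\infty)$ is $\int_E dt/t$. The result to be proved is the
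following.

\begin{thm}[Nishry]\label{thm:main}
Assume \eqref{eq:hyp}. There is a deterministic set $E\subset[1,\infty)$
of finite logarithmic measure such that
\[
p_H(r)=S(r)+o(S(r)),\qquad r\to\infty,\quad r\notin E .
\]
\end{thm}

The main theorem of \cite{Ni2} is the log-concave case, and the general
case is the main theorem of \cite{Ni3}. Our argument gives a remainder
term with no further work.

\begin{thm}\label{thm:error}
Assume \eqref{eq:hyp}. There are a deterministic set $E\subset[1,\infty)$
of finite logarithmic measure and a constant $C$, depending only on $a_0$,
such that
\[
|p_H(r)-S(r)|\le C\sqrt{S(r)}\,\log^2S(r),\qquad r\in[1,\infty)\setminus E .
\]
\end{thm}

This contains both inequalities of \cite[Theorem 2]{Ni2}, without the
growth condition imposed there, and also the remainder
$O(S(r)^{1/2+\epsilon})$ of \cite[Theorem 4]{Ni4}. Kuryliak and Skaskiv
\cite{KS} state finer bounds for the remainder. Their lower bound for
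$p_H$ uses, at a fixed radius, an inequality that is established only
beyond a random radius. We could not justify that step, and we make no use
of their results.

The idea of our proof is this. If $f$ has no zeros in the disk, then
$\log f$ is analytic there, and its Taylor coefficients are controlled by
the \emph{logarithm} of the maximum of $|f|$. The $n$-th coefficient of
$\log f$ is an affine function of $\phi_n$ once
$\phi_0,\ldots,\phi_{n-1}$ are known. Hence a hole forces $\phi_na_nr^n$
into a fairly small disk whose center is determined by the earlier
coefficients. This has conditional probability roughly $(a_nr^n)^{-2}$
when $a_nr^n\ge1$, and the product of these numbers is $e^{-S(r)}$.

\begin{rem*}
Several ingredients are borrowed. The event in Section \ref{sec:upper}, on
which the constant term dominates, is the one used in
\cite{ST,Ni1,Ni2,Ni3}; we only change the thresholds so that all indices
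are handled alike. Lemma \ref{lem:coef} is Carath\'eodory's classical
coefficient inequality, applied to a logarithm. The triangular relation
between the coefficients of a function and those of its logarithm amounts
to Newton's identities, which have been used in a similar spirit to count
integer polynomials of bounded Mahler measure; see \cite{DK}. The
exceptional set is built as in the Borel--Nevanlinna growth lemma, and a
lemma of this type plays the same role in \cite{Ni3}. What we have not
found in earlier work on hole probabilities is the combination of Lemma
\ref{lem:coef} with successive conditioning.
\end{rem*}

\section{Preliminaries}

\subsection{Notation}

The letter $C$ stands for positive constants that depend only on $a_0$,
and $\bbd$ is the open unit disk. For a given $r>0$ we put
\[
b_n=a_nr^n,\qquad c_n=\phi_nb_n,\qquad F(z)=f(rz)=\sum_{n\ge0}c_nz^n .
\]
So $P_H(r)$ is the probability that $F$ has no zeros in $\bbd$, and
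\[
S(re^{t})=2\sum_{n\ge0}\log^+(b_ne^{nt})\qquad\text{for real }t .
\]
By \eqref{eq:hyp}, on any bounded range of $r$ only finitely many terms of
$S(r)$ are non-zero. The function $S$ is therefore finite and continuous.
It is also non-decreasing and tends to infinity.

\subsection{Gaussian distributions}

A standard complex Gaussian $\phi$ has density $\pi^{-1}e^{-|w|^2}$. Hence
$\Ex|\phi|\le1$ and $\bbp(|\phi|\ge\lambda)=e^{-\lambda^2}$ for
$\lambda\ge0$. For $b\ge0$, $\rho>0$ and $w\in\bbc$ we have
\begin{align}
-\log\bbp(|b\phi|\le\rho)&\le\log(1+b^2/\rho^2),\label{eq:ball-low}\\
\bbp(|b\phi-w|\le\rho)&\le\exp\bigl(-2\log^+(b/\rho)\bigr).\label{eq:ball-up}
\end{align}
Both are trivial for $b=0$. For $b>0$, the first is the inequality
$1-e^{-x}\ge x/(1+x)$ with $x=\rho^2/b^2$. The second says that the
probability is at most $\min(1,\rho^2/b^2)$, which holds because the
density is at most $1/\pi$.

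\subsection{An elementary sum}

For $\lambda\ge1$ and $\delta>0$,
\begin{equation}\label{eq:sum}
\sum_{n\ge1}\log(1+\lambda e^{-n\delta})
\le\frac1\delta\int_{-\infty}^{\log\lambda}\log(1+e^s)\,ds
\le\frac1\delta\Bigl(\frac12\log^2\lambda+2\Bigr).
\end{equation}
Here the first step uses the monotonicity of the integrand, and the second
uses $\log(1+e^s)\le\max(s,0)+e^{-|s|}$.

\section{Upper Bound for $p_H(r)$}\label{sec:upper}

\begin{prop}\label{prop:upper}
For every $r>0$ and $0<\delta\le\frac12$,
\[
p_H(r)\le S(re^{\delta})+C\delta^{-1}\log^2(1/\delta).
\]
\end{prop}

\begin{proof}
Let $\epsilon_n=\delta e^{-n\delta/2}$, so that
$\sum_{n\ge1}\epsilon_n=\delta/(e^{\delta/2}-1)<2$. If $|c_0|\ge2$ and
$|c_n|\le\epsilon_n$ for all $n\ge1$, then $F$ has no zeros in the closed
unit disk. By independence and \eqref{eq:ball-low},
\[
p_H(r)\le\frac4{a_0^2}+\sum_{n\ge1}\log(1+b_n^2/\epsilon_n^2).
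\]
Since $b_n^2/\epsilon_n^2=(b_ne^{n\delta})^2\cdot\delta^{-2}e^{-n\delta}$,
we have
\[
\log(1+b_n^2/\epsilon_n^2)\le
2\log^+(b_ne^{n\delta})+\log(1+\delta^{-2}e^{-n\delta}).
\]
Sum over $n\ge1$ and apply \eqref{eq:sum} with $\lambda=\delta^{-2}$.
\end{proof}

\section{Lower Bound for $p_H(r)$}\label{sec:lower}

\begin{prop}\label{prop:lower}
Let $r>0$ and $0<\delta\le\frac12$, and put $T=S(re^\delta)+1/\delta$. Then
\[
p_H(r)\ge S(re^{-\delta})-C\delta^{-1}\log^2T .
\]
\end{prop}

\subsection{Coefficients of a zero-free function}

The following lemma is deterministic.

\begin{lem}\label{lem:coef}
There are continuous functions
$Q_n\colon(\bbc\setminus\{0\})\times\bbc^{n-1}\to\bbc$, $n\ge1$, with the
following property. If $F(z)=\sum c_nz^n$ is analytic and
$0<|F|\le M$ in $\bbd$, then
\[
|c_n-Q_n(c_0,\ldots,c_{n-1})|\le2|c_0|\log\frac{M}{|c_0|}
\qquad\text{for all }n\ge1 .
\]
\end{lem}

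\begin{proof}
Write $F=c_0e^g$, where $g(z)=\sum_{n\ge1}g_nz^n$ is analytic in $\bbd$.
Near the origin,
\[
g(z)=\sum_{j\ge1}\frac{(-1)^{j-1}}{j}
\Bigl(\frac{c_1}{c_0}z+\frac{c_2}{c_0}z^2+\cdots\Bigr)^j .
\]
The term $j=1$ contributes $c_n/c_0$ to $g_n$. The terms with $j\ge2$
contribute a fixed polynomial in $c_1/c_0,\ldots,c_{n-1}/c_0$. Therefore
\[
c_0g_n=c_n-Q_n(c_0,\ldots,c_{n-1}),
\]
where the continuous function $Q_n$ does not depend on $F$. For example,
$Q_1=0$ and $Q_2=c_1^2/(2c_0)$.

The function $u=\log(M/|F|)=\log(M/|c_0|)-\re g$ is harmonic and
non-negative in $\bbd$. For $0<t<1$ and $n\ge1$, its Fourier expansion on
the circle $|z|=t$ gives
\[
|g_n|t^n=\Bigl|\frac1\pi\int_0^{2\pi}u(te^{i\theta})e^{-in\theta}\,d\theta\Bigr|
\le\frac1\pi\int_0^{2\pi}u(te^{i\theta})\,d\theta=2u(0).
\]
Letting $t\to1$, we get $|g_n|\le2\log(M/|c_0|)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:lower}}

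Because $M$ enters Lemma \ref{lem:coef} only through its logarithm, a very
crude bound for $|F|$ is enough. For each $n\ge0$ we have
$b_ne^{n\delta}\le e^{S(re^\delta)/2}$, and so
\[
\Ex\sum_{n\ge0}|c_n|\le e^{S(re^\delta)/2}\sum_{n\ge0}e^{-n\delta}
\le e^{S(re^\delta)/2}\Bigl(1+\frac1\delta\Bigr)\le e^T .
\]
Let $G$ be the event that $\sum_{n\ge0}|c_n|\le e^{2T}$ and
$|c_0|\le a_0T$. By Markov's inequality, and since $T\ge2$,
\begin{equation}\label{eq:G}
\bbp(G^c)\le e^{-T}+e^{-T^2}\le2e^{-T}.
\end{equation}

Suppose that $G$ occurs and that $F$ has no zeros in $\bbd$. Then Lemma
\ref{lem:coef} applies with $M=e^{2T}$. As $x\log(1/x)\le1/e$ for $x>0$,
\[
2|c_0|\log\frac{e^{2T}}{|c_0|}\le\rho,\qquad\text{where }\rho=4a_0T^2+1 .
\]
Consequently all the events
\[
A_n=\bigl\{c_0\ne0,\ |c_n-Q_n(c_0,\ldots,c_{n-1})|\le\rho\bigr\},
\qquad n\ge1,
\]
occur. In other words,
\begin{equation}\label{eq:split}
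P_H(r)\le\bbp(G^c)+\bbp\Bigl(\bigcap_{n\ge1}A_n\Bigr).
\end{equation}

The events $A_1,\ldots,A_{n-1}$ and the point $Q_n(c_0,\ldots,c_{n-1})$
are determined by $\phi_0,\ldots,\phi_{n-1}$, and $c_n=b_n\phi_n$ is
independent of these variables. Conditioning on them and using
\eqref{eq:ball-up}, we find that
\[
\bbp(A_1\cap\cdots\cap A_n)\le
\bbp(A_1\cap\cdots\cap A_{n-1})\exp\bigl(-2\log^+(b_n/\rho)\bigr).
\]
By induction,
\begin{equation}\label{eq:product}
\bbp\Bigl(\bigcap_{n\ge1}A_n\Bigr)\le
\exp\Bigl(-2\sum_{n\ge1}\log^+(b_n/\rho)\Bigr).
\end{equation}

It remains to compare the exponent with $S$. From
$b_ne^{-n\delta}=(b_n/\rho)\cdot\rho e^{-n\delta}$ we get
\[
2\log^+(b_ne^{-n\delta})\le2\log^+(b_n/\rho)+\log(1+\rho^2e^{-2n\delta}).
\]
Summing over $n\ge1$, and applying \eqref{eq:sum} with $\rho^2$ and
$2\delta$ in place of $\lambda$ and $\delta$, we obtain
\[
2\sum_{n\ge1}\log^+(b_n/\rho)\ge X,\qquad\text{where }
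X=S(re^{-\delta})-2\log^+a_0-\frac{\log^2\rho+1}{\delta}.
\]
Since $X\le T$, the estimates \eqref{eq:G}, \eqref{eq:split} and
\eqref{eq:product} give $P_H(r)\le3e^{-X}$. The proposition follows,
because $T\ge2$ and $0\le\log\rho\le C\log T$. \qed

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:error}}

Since $S(r)\to\infty$, Theorem \ref{thm:main} is a consequence of Theorem
\ref{thm:error}. To prove the latter, we combine Propositions
\ref{prop:upper} and \ref{prop:lower}. As $1/\delta\le T$, they show that
for all $r>0$ and $0<\delta\le\frac12$,
\begin{equation}\label{eq:both}
|p_H(r)-S(r)|\le S(re^\delta)-S(re^{-\delta})+C\delta^{-1}\log^2T .
\end{equation}
The exceptional set is needed only to control the increment of $S$ on the
right.

Put $x_k=k\log^2k$ and $\delta_k=1/x_k$, and fix $k_0\ge3$ with
$x_{k_0}^2>S(1)$. For $k\ge k_0$ we have $\delta_k\le\frac12$, and by
continuity there is $r_k>1$ with $S(r_k)=x_k^2$. The sequence $r_k$
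increases to infinity. Let $E$ be the part of $[1,\infty)$ covered by
$[1,r_{k_0}]$ and the intervals
\[
[r_k,\,r_ke^{\delta_k}],\qquad[r_{k+1}e^{-\delta_k},\,r_{k+1}],
\qquad k\ge k_0 .
\]
This set depends only on the $a_n$, and its logarithmic measure is at most
$\log r_{k_0}+2\sum_{k\ge k_0}\delta_k<\infty$.

Let $r\in[1,\infty)\setminus E$. Choose $k\ge k_0$ with
$r_k\le r<r_{k+1}$, and take $\delta=\delta_k$. Both $re^{-\delta}$ and
$re^{\delta}$ lie in $[r_k,r_{k+1}]$, so
\[
S(re^\delta)-S(re^{-\delta})\le x_{k+1}^2-x_k^2\le Cx_k\log^2k,
\qquad T\le x_{k+1}^2+x_k\le Cx_k^2 .
\]
Since $3\le k\le x_k\le\sqrt{S(r)}$, inequality \eqref{eq:both} yields
\[
|p_H(r)-S(r)|\le Cx_k\log^2x_k\le C\sqrt{S(r)}\,\log^2S(r).
\]
This proves both theorems. \qed

\begin{rem*}
The event used in Section \ref{sec:upper} excludes zeros on the boundary
circle too. Hence all the results hold equally for the closed disk
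$\{|z|\le r\}$.
\end{rem*}

\begin{rem*}
If $S(2r)=O(S(r))$, then no exceptional set is needed. Indeed, $S(e^t)$ is
a convex function of $t$, so for $0<\delta\le\frac12$,
\[
S(re^\delta)-S(re^{-\delta})\le2\bigl(S(re^\delta)-S(r)\bigr)
\le\frac{2\delta}{\log2}\,S(2r).
\]
Taking $\delta=\log S(r)/\sqrt{S(r)}$ in \eqref{eq:both}, we get
\[
p_H(r)=S(r)+O\bigl(\sqrt{S(r)}\,\log S(r)\bigr),\qquad r\to\infty .
\]
By Stirling's formula this covers $a_n=1/\sqrt{n!}$ and the Mittag-Leffler
coefficients $a_n=1/\Gamma(\alpha n+1)$, $\alpha>0$, for which $S(r)$ has
order $r^4$ and $r^{2/\alpha}$ respectively. For these examples the same
remainder was obtained in \cite{Ni3}.
\end{rem*}

\begin{thebibliography}{Ni4}

\bibitem[DK]{DK}
A. Dubickas and S. V. Konyagin,
\emph{On the number of polynomials of bounded measure},
Acta Arith. \textbf{86} (1998), 325--342.

\bibitem[KS]{KS}
A. O. Kuryliak and O. B. Skaskiv,
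\emph{Zeros distribution of gaussian entire functions},
arXiv:1401.2776.

\bibitem[Ni1]{Ni1}
A. Nishry,
\emph{Asymptotics of the hole probability for zeros of random entire
functions},
Int. Math. Res. Not. IMRN (2010), 2925--2946; arXiv:0903.4970.

\bibitem[Ni2]{Ni2}
A. Nishry,
\emph{The hole probability for Gaussian entire functions},
Israel J. Math. \textbf{186} (2011), 197--220; arXiv:0909.1270.

\bibitem[Ni3]{Ni3}
A. Nishry,
\emph{Hole probability for entire functions represented by Gaussian Taylor
series},
J. Anal. Math. \textbf{118} (2012), 493--507; arXiv:1105.5734.

\bibitem[Ni4]{Ni4}
A. Nishry,
\emph{Topics in the value distribution of random analytic functions},
Ph.D. thesis, Tel Aviv University, 2013; arXiv:1310.7542.

\bibitem[ST]{ST}
M. Sodin and B. Tsirelson,
\emph{Random complex zeroes, III. Decay of the hole probability},
Israel J. Math. \textbf{147} (2005), 371--379; arXiv:math/0312258.

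\end{thebibliography}

\end{document}
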